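\documentclass[aps,prc,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\Dz{D^0}
\def\Dzb{\overline{D}^0}
\def\sel{\sigma_{el}}
\def\sx{\sigma_\chi}
\def\sbar{\bar\sigma}

\begin{document}

\title{Directed flow splitting of D mesons at RHIC and LHC: upper bounds for arbitrary electric and chiral conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large a splitting $\Delta v_1$ between the directed flows of $\Dz$ and $\Dzb$ the spectator field can produce. A constant conductivity is known to fall far short of the ALICE slope, $0.49\pm0.18$, while a rapidly varying conductivity, a chiral conductivity and a slowly decaying magnetic field have remained possible explanations. For a transversely uniform plasma in Bjorken expansion we derive from the 3+1D Maxwell equations an inequality that holds for every time dependence of the two conductivities. For charm quarks subject to a drag of any strength, with momentum diffusion neglected, it gives a closed-form ceiling on $|d\Delta v_1/dy|$ that contains neither the electric conductivity nor the beam energy. For the ALICE kinematics the ceiling is about $0.06$, and it stays below $0.08$ with a chiral chemical potential of 1 GeV.

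We also derive a second bound, which shows that at LHC the conductivity matters mainly during the first few tenths of a fm$/c$. For values in the lattice QCD range it limits the slope to about $6\times10^{-4}$. In this framework no conductivity history can account for the ALICE central value.
\end{abstract}

\maketitle

\section{Introduction}

Non-central ultra-relativistic heavy-ion collisions create the Quark-Gluon Plasma (QGP) in the presence of very intense electromagnetic fields. Their lifetime depends on the electric conductivity $\sel$ of the medium, and they can be probed through the charge dependence of the directed flow $v_1=\langle\cos\phi\rangle$ \cite{Gursoy}. Charm quarks are formed early, which makes the splitting $\Delta v_1=v_1(\Dz)-v_1(\Dzb)$ a particularly sensitive observable \cite{Das,CB2}. STAR has measured $d\Delta v_1/dy=-0.011\pm0.034\pm0.020$ at $\sqrt{s_{NN}}=200$ GeV \cite{STAR}. ALICE has found a pseudorapidity slope of $0.49\pm0.17\pm0.06$ at 5.02 TeV \cite{ALICE}.

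Oliva, Plumari and Greco \cite{OPG} described the charge-averaged $v_1$ of $D$ mesons by combining a tilted bulk \cite{CB1} with a non-perturbative charm interaction. Using the field of a medium with constant $\sel$, they obtained a splitting compatible with STAR but two orders of magnitude below ALICE. They left open whether a quickly varying $\sel$ or a chiral conductivity $\sx$ could close the gap.

Later studies have examined particular cases. Sun, Plumari and Greco \cite{SPG} reproduced the ALICE slope with a parametrized, slowly decaying $B_y$, completed by an $E_x$ obtained from Faraday's law; see also Ref.~\cite{Jiang}. They related the splitting to the change of $\tau B_y$ \cite{SPG,SGP}, but this does not say which $B_y$ a medium can sustain. Panda et al.~\cite{Panda} found a marginal effect from a constant $\sx\ll\sel$. Numerical solutions for given conductivities indicate that a plasma formed after the collision retains little field \cite{MS,Zakharov,Dash}. Exact solutions on a Bjorken background are known for constant and power-law $\sel$, without transverse gradients \cite{HM}. To our knowledge no limit on the splitting valid for all conductivities has been given.

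Here we derive such a limit. The functions $\sel(\tau)\geq0$ and $\sx(\tau)$ are arbitrary, and we keep all six field components and their gradients. The main results are Eqs.~\eqref{eq:ceiling} and \eqref{eq:second}. They extend the negative finding of Ref.~\cite{OPG} from constant conductivities to all conductivity histories, and they exclude the field that Ref.~\cite{SPG} needs to fit ALICE. The treatment is analytic, and it uses a simpler bulk and charm dynamics than a transport simulation. We do not address the charge-averaged flow.

The plan of the paper is the following. Section~\ref{transport} defines the model and the response of the charm quarks, and Sec.~\ref{ic} gives the initial field. In Sec.~\ref{field} we prove the inequality for the field, and in Sec.~\ref{bounds} we turn it into bounds on the splitting. These are evaluated for RHIC in Sec.~\ref{RHIC} and for LHC in Sec.~\ref{LHC}, before we conclude.

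\section{Charm quark transport in the electromagnetic field}
\label{transport}

We use the proper time $\tau$ and the space-time rapidity $\eta$. The medium follows Bjorken flow and is uniform in $\eta$. It is also uniform in the transverse plane, as in the field calculations of Refs.~\cite{Gursoy,OPG,Panda}. We denote by $\bm E$ and $\bm B$ the fields in its local rest frame, multiplied by $e$. With $\nabla=(\nabla_\perp,\tau^{-1}\partial_\eta)$ they obey
\begin{align}
\partial_\tau\bm E+\bm E_\perp/\tau&=\nabla\times\bm B-\sel(\tau)\bm E-\sx(\tau)\bm B,\nonumber\\
\partial_\tau\bm B+\bm B_\perp/\tau&=-\nabla\times\bm E .
\label{eq:maxwell}
\end{align}
The spectators are at rest in these coordinates and enter only through the initial condition.

Charm quarks of mass $m$ and charge $q=2/3$ are produced at $\tau_0$ with rapidity $y=\eta$. Their spectrum does not depend on rapidity, azimuth or position. Their momentum in the local rest frame evolves as
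\begin{equation}
\frac{d\bm p}{d\tau}=\bm F-h(\tau,p)\,\hat{\bm p}-\frac{p_z}{\tau}\hat{\bm z},\qquad
\frac{d\eta}{d\tau}=\frac{v_z}{\tau},
\label{eq:eom}
\end{equation}
where $\bm F=q(\bm E+\bm v\times\bm B)$. The drag force satisfies $h\geq0$ and $\partial_ph\geq0$ and is otherwise arbitrary, so it can be perturbative or non-perturbative. Momentum diffusion is neglected. This is supported by the Langevin simulations of Ref.~\cite{SPG}, in which the medium has a negligible effect on the splitting above $p_T=3$--4 GeV.

At $\tau_f$ the quark fragments into a neutral meson with the same rapidity and azimuth and with transverse momentum $p_T=\zeta p$. The fraction $\zeta\leq1$ has any fixed distribution. We work to first order in the field. Since $\Delta v_1$ is odd in $q$, the next correction is of third order.

The unperturbed quark keeps its $\eta$ and $\phi$ and travels a transverse distance $\ell=\int_{\tau_0}^\tau v\,d\tau'$. Let $F_\parallel$, $F_\phi$ and $F_z$ be the radial, azimuthal and longitudinal forces along this path, and let $\xi=y-\eta$. Linearizing Eq.~\eqref{eq:eom} gives
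\begin{gather}
\delta\dot p=F_\parallel-(\partial_ph)\,\delta p,\qquad \delta\dot\phi=F_\phi/p,\nonumber\\
\delta\dot y=F_z/m_T-\mu\xi,\qquad \dot\xi=\delta\dot y-\xi/\tau,
\end{gather}
with $\mu=hm^2/(p\,m_T^2)\geq0$.

A radial kick is damped by the factor $\exp(-\int\partial_ph\,d\tau)$. A longitudinal kick $\xi_0$ at $\tau'$ evolves into $\xi_0(\tau'/\tau)\exp(-\int\mu\,d\tau)$, so the final shift $\delta y=\xi_0-\int\mu\xi\,d\tau$ lies between 0 and $\xi_0$. Moreover $m_T(\tau)\geq p(\tau)\geq p_T$. The shifts of the meson can therefore be written as
\begin{equation}
(\delta p_T,\;p_T\delta\phi,\;p_T\delta y)=\int_{\tau_0}^{\tau_f}\!d\tau\,(w_1F_\parallel,\;w_2F_\phi,\;w_3F_z),
\label{eq:weights}
\end{equation}
with $0\leq w_j\leq1$. The weights depend on $\tau$, on the initial momentum and on $\zeta$, but not on position, azimuth or rapidity.

Let $n(p_T)$ be the final meson spectrum $dN/dp_T$, normalized to one in the measured window $p_1<p_T<p_2$. The field moves mesons across the edges of the window, rotates them and shifts them in rapidity. These three effects give
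\begin{align}
\delta v_1(y)={}&n(p_1)\langle\delta p_T\cos\phi\rangle_{p_1}-n(p_2)\langle\delta p_T\cos\phi\rangle_{p_2}\nonumber\\
&-\langle\delta\phi\sin\phi\rangle-\partial_y\langle\delta y\cos\phi\rangle ,
\label{eq:dv1}
\end{align}
and $\Delta v_1=2\,\delta v_1$. A subscript denotes an average at fixed $p_T$, and the other averages run over the window. This expansion, including its longitudinal term, was introduced for free quarks in Ref.~\cite{SGP}. The spectrum will enter our bounds only through
\begin{equation}
\lambda_1=n(p_1)+n(p_2),\quad \lambda_2=\langle1/p_T\rangle,\quad \lambda=\lambda_1+\lambda_2 .
\end{equation}

\section{Initial condition for the spectator field}
\label{ic}

As in Refs.~\cite{Gursoy,OPG}, the spectators form two thin sheets, each of charge $Z$. Sheet A is centred at $x>0$ and has rapidity $Y$, and we set $\gamma=e^Y/2$. Sheet B is its image under the rotation $(x,z)\to(-x,-z)$. By linearity it is enough to treat A.

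Let $\rho_{\bm k}$ be the transverse Fourier transform of its proton density, and let $g=2\pi\alpha\rho_{\bm k}/k$. For the mode $e^{i\bm k\cdot\bm x_\perp}$ we define three dimensionless amplitudes $a$, $\beta$ and $c$ by
\begin{gather}
\hat{\bm k}\cdot\bm E=-ig\,a/\tau,\qquad
(\hat{\bm z}\times\hat{\bm k})\cdot\bm B=-ig\,\beta/\tau,\nonumber\\
E_z=-kg\,c .
\label{eq:amp}
\end{gather}
These components are even under reflection in the plane spanned by $\bm k$ and $\hat{\bm z}$. The other three are odd and are generated only by $\sx$. Away from charges, Gauss's law reads $a=\partial_\eta c$.

In its rest frame the sheet has the potential $g\,e^{-k|z'|}$, with $z'=\tau\sinh(\eta-Y)$. A boost to the local frame gives the vacuum field for $\eta<Y$:
\begin{gather}
c=e^{-u+u'},\qquad a=(u+u')\,c,\qquad \beta=(u-u')\,c,\nonumber\\
u=k\gamma\tau e^{-\eta},\qquad u'=k\tau e^{\eta}/4\gamma .
\end{gather}

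Signals in Eq.~\eqref{eq:maxwell} travel at most at the speed of light, whatever the conductivities. A quark at rapidity $y$ is thus sensitive only to the region $\tau e^{\pm\eta}\leq L$, with $L=\tau_fe^{|y|}$. The sheets leave this region at $\tau=L/2\gamma$. For $\tau_f=10$ fm$/c$ and $|y|\leq0.8$ this is earlier than the crossing time of the nuclei, which is 0.005 fm$/c$ at LHC.

We let the medium appear at any time $\tau_i>L/2\gamma$. The causal region then contains no charge at $\tau_i$, and Eq.~\eqref{eq:maxwell} preserves $\nabla\cdot\bm E=\nabla\cdot\bm B=0$ in it.

In the same region $u'\leq kL/4\gamma$. At midrapidity and for $k\lesssim0.5$ fm$^{-1}$ this is about $5\times10^{-4}$ at LHC and $10^{-2}$ at RHIC. We drop $u'$, which is the only approximation made in solving for the field. Thus
\begin{equation}
c=e^{-u},\qquad a=\beta=u\,e^{-u}.
\label{eq:vac}
\end{equation}
By causality we may use these expressions for all $\eta$.

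We now write each amplitude as $\int\frac{d\nu}{2\pi}e^{s\eta}a(s)$, with $s=\kappa+i\nu$ and any $\kappa>0$. Changing variable from $\eta$ to $u$ in $\int d\eta\,e^{-s\eta}ue^{-u}$ gives
\begin{equation}
a(s)=\beta(s)=s\,c(s)=\Gamma(1+s)\,(k\gamma\tau)^{-s}.
\label{eq:mellin}
\end{equation}
For $\kappa\to0$ the beam energy appears only in a phase. The peak field grows like $\gamma$, but the pulse shortens like $1/\gamma$, and the magnetic flux it carries does not change.

\section{Electromagnetic field in the expanding QGP}
\label{field}

We use the standard energy method for hyperbolic systems \cite{Friedrichs}, with a time-dependent normalization of the kind used in Sonin's theorem on oscillating solutions \cite{Szego}.

For the mode $e^{i\bm k\cdot\bm x_\perp+s\eta}$ we have $\nabla=(i\bm k,s/\tau)$. Let $W=\tau^2(|\bm E|^2+|\bm B|^2)$. When Eq.~\eqref{eq:maxwell} is inserted in $dW/d\tau$, the imaginary part of $\nabla$ cancels between the two curls, and
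\begin{align}
\frac{dW}{d\tau}={}&2\tau\left(|E_z|^2+|B_z|^2\right)-4\kappa\tau\,{\rm Re}(\bm E\times\bm B^*)_z\nonumber\\
&-2\tau^2\left(\sel|\bm E|^2+\sx\,{\rm Re}\,\bm E^*\!\cdot\bm B\right).
\label{eq:dW}
\end{align}
We bound the three terms in turn.

Gauss's law gives $|s||E_z|\leq k\tau|\bm E_\perp|$, that is
\begin{equation}
|E_z|^2\leq\frac{k^2\tau^2}{|s|^2+k^2\tau^2}\,|\bm E|^2 ,
\end{equation}
and the same holds for $\bm B$. The first term is therefore at most $W\,\partial_\tau\ln(|s|^2+k^2\tau^2)$.

The second term is at most $2\kappa W/\tau$, because $2|\bm E||\bm B|\leq|\bm E|^2+|\bm B|^2$.

The third term is at most $\tau^2(-2\sel|\bm E|^2+2|\sx||\bm E||\bm B|)$. The largest eigenvalue of this quadratic form is $\sbar-\sel$, where
\begin{equation}
\sbar=\sqrt{\sel^2+\sx^2}.
\end{equation}
Hence the term is at most $(\sbar-\sel)W$.

It follows that the normalized amplitude
\begin{equation}
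{\cal A}^2=\frac{|s|^2}{|s|^2+k^2\tau^2}\,\frac{W}{|g|^2}
\end{equation}
obeys $\partial_\tau\ln{\cal A}^2\leq2\kappa/\tau+\sbar-\sel$. For $\tau'\leq\tau\leq\tau_f$ we obtain
\begin{gather}
{\cal A}(\tau)\leq G\,(\tau/\tau')^{\kappa}\,{\cal A}(\tau'),\label{eq:key}\\
G=e^{\frac12\int_0^{\tau_f}(\sbar-\sel)\,d\tau}\leq e^{\frac12\int_0^{\tau_f}|\sx|\,d\tau}.
\label{eq:G}
\end{gather}
Without chiral conductivity $G=1$ for every $\sel(\tau)$. Since $c=a/s$, the amplitudes of Eq.~\eqref{eq:amp} satisfy
\begin{equation}
|a|^2+\frac{|s|^2\,|\beta|^2}{|s|^2+k^2\tau^2}\leq{\cal A}^2 ,
\label{eq:ab}
\end{equation}
with equality when the odd components vanish.

We apply Eq.~\eqref{eq:key} in two ways. First, we start from Eq.~\eqref{eq:mellin} at $\tau_i$ and let $\kappa\to0$. This gives
\begin{equation}
{\cal A}(\tau)\leq\sqrt2\,G\,|\Gamma(1+i\nu)| ,
\label{eq:A0}
\end{equation}
which the vacuum field before $\tau_i$ satisfies as well. The constant $\sqrt2$ cannot be lowered, since the vacuum field attains it for $k\tau\ll|\nu|$. A perfect conductor, which freezes $\tau\bm B_\perp$, keeps $|\beta|=|\Gamma(1+i\nu)|$.

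Second, we subtract the vacuum field. The remainder vanishes at $\tau_i$ and obeys Eq.~\eqref{eq:maxwell} with the additional source $-\sel\bm E_{\rm vac}-\sx\bm B_{\rm vac}$. By Duhamel's principle it is an integral over $\tau'$ of solutions of Eq.~\eqref{eq:maxwell} that start at $\tau'$ with $\bm B=0$ and with $\bm E$ equal to this source. The two terms of the source are divergence-free and orthogonal to each other. Equations~\eqref{eq:mellin} and \eqref{eq:key} then give, for each of these solutions,
\begin{equation}
{\cal A}_{\tau'}(\tau)\leq G\,\sbar(\tau')\,|\Gamma(1+s)|\left(\frac{\tau}{k\gamma\tau'^2}\right)^{\kappa}.
\label{eq:A1}
\end{equation}
No expansion in the conductivity is involved. The amplitudes are analytic for $\kappa>0$ and decay exponentially in $|\nu|$, so $\kappa$ can be chosen separately for each $\tau'$.

\section{Upper bounds on the directed flow splitting}
\label{bounds}

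Let $\phi_k$ be the azimuth of $\bm k$, and let $\vartheta=\phi-\phi_k$. The forces due to the components \eqref{eq:amp} are
\begin{gather}
F_\parallel=-iqg\,\frac a\tau\cos\vartheta,\qquad F_\phi=iqg\,\frac a\tau\sin\vartheta,\nonumber\\
F_z=-qg\Big(kc+iv\,\frac\beta\tau\cos\vartheta\Big).
\end{gather}
Along the path they are multiplied by $e^{ik\ell\cos\vartheta}$. The azimuthal averages of this factor with $\cos\vartheta$, $\cos^2\vartheta$ and $\sin^2\vartheta$ are $iJ_1$, $J_1'$ and $J_1/k\ell$, where the Bessel functions have argument $k\ell$. These representations show that $|J_1'|$ and $|J_1/k\ell|$ are at most $1/2$. We also use $|J_1|\leq0.582$.

By reflection symmetry the even components contribute to Eq.~\eqref{eq:dv1} in proportion to $\cos\phi_k$, and the odd ones in proportion to $\sin\phi_k$. Let $\bm r=(r,\theta)$ be the transverse position of a spectator proton relative to the charm production point. Averaging over production points replaces $\rho_{\bm k}$ by $Z\langle e^{-i\bm k\cdot\bm r}\rangle$. This is even in $\phi_k$, because the average geometry is symmetric about the reaction plane. The odd components therefore drop out, and the even ones come with
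\begin{gather}
\int\frac{d\phi_k}{2\pi}\cos\phi_k\,Z\langle e^{-i\bm k\cdot\bm r}\rangle=-iS(k),\nonumber\\
S(k)=Z\langle J_1(kr)\cos\theta\rangle .
\end{gather}

Let $f(y)$ be the contribution of sheet A to $\partial_y\delta v_1$. Adding sheet B and the antiquark, the slope of the splitting is
\begin{equation}
{\cal R}(y)\equiv d\Delta v_1/dy=2\,[f(y)+f(-y)].
\end{equation}
From Eqs.~\eqref{eq:weights} and \eqref{eq:dv1}, with $\partial_y\to s$ and $sc=a$, we find
\begin{align}
f(y)={}&-q\alpha\int_0^\infty\!dk\,S(k)\int\frac{d\nu}{2\pi}\,s\,e^{sy}\nonumber\\
&\times\int_{\tau_0}^{\tau_f}\!d\tau\left[\Big(\frac{K_1}{\tau}-kK_2\Big)a-\frac{sK_3}{\tau}\beta\right],
\label{eq:f}
\end{align}
where
\begin{align}
K_1&=n(p_1)\langle w_1J_1'\rangle_{p_1}-n(p_2)\langle w_1J_1'\rangle_{p_2}+\Big\langle\frac{w_2J_1}{k\ell\,p_T}\Big\rangle,\nonumber\\
K_2&=\langle w_3J_1/p_T\rangle,\qquad K_3=\langle w_3vJ_1'/p_T\rangle .
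\end{align}
For any drag and fragmentation, $|K_1|\leq\lambda/2$, $|K_2|\leq0.582\,\lambda_2$ and $|K_3|\leq\lambda_2/2$.

We apply the Cauchy--Schwarz inequality to the square bracket of Eq.~\eqref{eq:f}, using Eq.~\eqref{eq:ab} and $\sqrt{|s|^2+k^2\tau^2}\leq|s|+k\tau$. The bracket is then at most ${\cal A}$ times the length of the two-component vector $(\lambda,\lambda_2|s|)/2\tau+\lambda_2k\,(0.582,0.5)$. By the triangle inequality,
\begin{equation}
\big|[\cdots]\big|\leq{\cal A}\left(\frac{\sqrt{\lambda^2+\lambda_2^2|s|^2}}{2\tau}+0.77\,\lambda_2k\right).
\label{eq:bracket}
\end{equation}

The remaining integrals involve the geometric moments
\begin{equation}
\Phi_j=\alpha\int_0^\infty dk\,k^j\,|S(k)|
\end{equation}
and the numbers $I_j=\int\frac{d\nu}{2\pi}|\nu|^j|\Gamma(1+i\nu)|$. Expanding $|\Gamma(1+i\nu)|=\sqrt{\pi\nu/\sinh\pi\nu}$ in powers of $e^{-2\pi|\nu|}$ gives
\begin{equation}
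I_j=\Big(\frac2\pi\Big)^{j+2}\Gamma\Big(j+\frac32\Big)\sum_{l\geq0}\binom{2l}{l}\frac{4^{-l}}{(4l+1)^{j+3/2}} .
\end{equation}
For $j=0,\dots,4$ the values are 0.389, 0.347, 0.547, 1.217 and 3.485.

We now insert Eq.~\eqref{eq:A0} in Eq.~\eqref{eq:bracket}. The square root is concave in $\nu^2$, so Jensen's inequality lets us replace $\nu^2$ by its weighted mean $I_3/I_1=3.51$. With $4qI_1<0.93$ we obtain
\begin{equation}
\boxed{\;|{\cal R}(y)|\leq\sqrt2\,G\,C_0\;}
\label{eq:ceiling}
\end{equation}
where
\begin{equation}
C_0=0.93\left[\frac{\bar\lambda_0\Phi_0}{2}\ln\frac{\tau_f}{\tau_0}+0.77\,\lambda_2\Phi_1\tau_f\right]
\end{equation}
and $\bar\lambda_0^2=\lambda^2+3.51\lambda_2^2$. This is our first result. The constant $C_0$ contains neither the conductivities, nor $\tau_i$, nor $\gamma$. The bound holds at each rapidity, so it also applies to a slope fitted over an interval.

The same steps bound the mean impulse $\int F_x\,d\tau$. Only the amplitude $a$ contributes, with the azimuthal factor $J_0(k\ell)$, and the two sheets together give
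\begin{equation}
|\langle\Delta p_x\rangle|\leq2\sqrt2\,qI_0\,G\,\Phi_0\ln(\tau_f/\tau_0).
\label{eq:kick}
\end{equation}

For the second result we set $y=0$ and use Eq.~\eqref{eq:A1}. With $\kappa\to0$, the source at time $\tau'$ contributes at most $G\sbar C_0\,d\tau'$ to the slope. With $\kappa=1$ we have $|s|^2=1+\nu^2$ and $|\Gamma(1+s)|=|s||\Gamma(1+i\nu)|$. The total weight of the $\nu$ integral is then $I_0+I_2$, and the weighted mean of $|s|^2$ is $(I_0+2I_2+I_4)/(I_0+I_2)=5.31$. The same contribution is thus also at most $G\sbar C_1\,d\tau'/\tau'^2$, where
\begin{equation}
C_1=\frac{2.5}{\gamma}\left[\frac{\bar\lambda_1\Phi_{-1}\tau_f}{2}+0.385\,\lambda_2\Phi_0\tau_f^2\right]
\end{equation}
and $\bar\lambda_1^2=\lambda^2+5.31\lambda_2^2$. Taking the smaller estimate at each time, we find
\begin{equation}
\boxed{\;|{\cal R}(0)-{\cal R}_{\rm vac}|\leq G\!\int_0^{\tau_f}\!\!d\tau\,\sbar(\tau)\min\Big(C_0,\frac{C_1}{\tau^2}\Big)\;}
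\label{eq:second}
\end{equation}
where ${\cal R}_{\rm vac}$ is the midrapidity slope produced by the vacuum field.

If $\sbar(\tau)\leq\sbar_{\max}$, the right-hand side is at most $2G\sbar_{\max}\sqrt{C_0C_1}$, which decreases with energy as $\gamma^{-1/2}$. The weight in Eq.~\eqref{eq:second} falls off beyond $\tau_c=\sqrt{C_1/C_0}$. The reason is causality: a field induced much later starts too far forward to reach midrapidity before hadronization.

Finally, ${\cal R}_{\rm vac}$ can be bounded directly from Eq.~\eqref{eq:f} with $s\to\partial_\eta$. Equation~\eqref{eq:vac} gives $|\partial_\eta a|\leq(u+u^2)e^{-u}$ and $|\partial_\eta^2\beta|\leq(u+3u^2+u^3)e^{-u}$. If $|S(k)|\leq S_1k$, the integrals over $k$ and $\tau$ are elementary and yield
\begin{equation}
|{\cal R}_{\rm vac}|\leq\frac{4q\alpha S_1}{(\gamma\tau_0)^2}\left(2\lambda+11\lambda_2+\frac{9\lambda_2}{\gamma}\right).
\label{eq:Rvac}
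\end{equation}

\section{Splitting of D mesons at top RHIC energy}
\label{RHIC}

The inequalities hold for any spectrum and any geometry with the stated symmetries. To put numbers in them we choose representative inputs, listed in Table~\ref{tab}. At both energies we take $\tau_0=0.1$ fm$/c$ and $\tau_f=10$ fm$/c$.

For $\bm r$ we take a Gaussian with mean $d=6$ fm along $x$ and width $r_0=3$ fm in each direction, as appropriate for semi-central collisions. Then $S(k)=ZJ_1(kd)\,e^{-k^2r_0^2/2}$ and $S_1=Zd/2$. Since $J_1(x)\geq0$ for $0\leq x\leq3.83$ and $J_1(x)\geq-0.35$ beyond,
\begin{equation}
\frac{\Phi_0}{Z\alpha}\leq\frac{1-e^{-d^2/2r_0^2}}{d}+0.7\int_{3.83/d}^\infty\!dk\,e^{-k^2r_0^2/2}.
\end{equation}
The estimates $|J_1|\leq0.582$ and $|J_1(x)|\leq x/2$ give $\Phi_1\leq0.582\,Z\alpha/r_0^2$ and $\Phi_{-1}\leq\sqrt{\pi/8}\,Z\alpha d/r_0$.

\begin{table}
\caption{Inputs and resulting constants for Au+Au at $b\simeq9$ fm and Pb+Pb at $b\simeq7.5$ fm. The $\Phi_j$ are the upper estimates given in the text.}
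\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & 200 GeV & 5.02 TeV\\ \hline
$\gamma$ & 107 & 2676\\
$Z$ & 54 & 45\\
$\lambda_1$ (GeV$^{-1}$) & 1.24 & 1.21\\
$\lambda_2$ (GeV$^{-1}$) & 0.48 & 0.27\\
$\Phi_{-1}$ & 0.50 & 0.41\\
$\Phi_0$ (MeV) & 12.5 & 10.4\\
$\Phi_1$ (MeV/fm) & 5.1 & 4.2\\ \hline
$C_0$ & 0.070 & 0.043\\
$C_1$ (fm$^2$) & 0.029 & $7.1\times10^{-4}$\\
$\tau_c$ (fm$/c$) & 0.64 & 0.13\\
$2\sqrt{C_0C_1}$ (fm) & 0.090 & 0.011
\end{tabular}
\end{ruledtabular}
\end{table}

For the STAR window, $p_T>1.5$ GeV, we use $n\propto p_T\exp(-p_T/0.58\,{\rm GeV})$. This reproduces the measured $\langle p_T\rangle=2.24$ GeV \cite{STAR}. Equation~\eqref{eq:ceiling} gives $|{\cal R}|\leq0.10\,G$. Both the STAR result and the value of about 0.01 found in Ref.~\cite{OPG} lie well within this limit.

The lattice QCD range used in Ref.~\cite{OPG} is $\sel\leq0.046$ fm$^{-1}$, and Ref.~\cite{Panda} takes $\sx\leq0.005$ fm$^{-1}$. These values imply $\sbar_{\max}<0.05$ fm$^{-1}$ and $G<1.03$. By Eq.~\eqref{eq:second}, the conductivities then change the vacuum slope by less than $5\times10^{-3}$, whatever their time dependence. Resolving such a change would need errors about ten times smaller than the present ones. The RHIC numbers are less secure than the LHC ones, because diffusion and radial flow are more important at these lower momenta.

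\section{Splitting of D mesons at top LHC energy}
\label{LHC}

For the ALICE window, $3<p_T<6$ GeV, we use $n\propto p_T^{-4}$. This is somewhat steeper than the measured $\langle p_T\rangle\approx4.2$ GeV suggests \cite{ALICE}, so it tends to overestimate the bounds. Rapidity and pseudorapidity slopes differ by a factor $p_T/m_T\approx0.9$, which we ignore. Equation~\eqref{eq:ceiling} gives
\begin{equation}
|d\Delta v_1/dy|\leq0.061\,G .
\label{eq:LHC}
\end{equation}
For $\sx=0$ this is eight times smaller than the ALICE central value. It covers arbitrarily fast variations of $\sel$, and arbitrarily large values reached as soon as the nuclei have crossed. If the participants are added as sources at beam rapidity ($Z=82$, $d=3.75$ fm, $r_0=3.6$ fm), the ceiling grows by less than 30\%.

The chiral conductivity enters only through $G$. For three flavours $\sx=(4\alpha/\pi)\mu_5$, where $\mu_5$ is the chiral chemical potential \cite{FKW}. Even if $|\mu_5|=1$ GeV is maintained for 10 fm$/c$, Eq.~\eqref{eq:G} gives $G\leq1.27$, and the ceiling stays below 0.08. A slope of 0.49 requires $G\geq8$, and hence a time-averaged $|\mu_5|$ above 8 GeV. This is more than ten times the highest temperature of the plasma.

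We can also test the slowly decaying field of Ref.~\cite{SPG}, which yields a slope of $0.44\pm0.15$. That field gives charm quarks a mean impulse of about 0.36 GeV at $y=0.5$ \cite{SPG}, whereas Eq.~\eqref{eq:kick} allows at most $0.035\,G$ GeV. It was constructed from Faraday's law alone. Once Amp\`ere's law is imposed, with the spectators as the source, no $\sel(\tau)$ in Eq.~\eqref{eq:maxwell} can produce it.

For bounded conductivities the limit is much stronger. Equations~\eqref{eq:second} and \eqref{eq:Rvac} give, at midrapidity,
\begin{equation}
|d\Delta v_1/dy|\leq4.3\times10^{-5}+(0.011\ {\rm fm})\,G\,\sbar_{\max}.
\label{eq:LHC2}
\end{equation}
In the lattice range this is about $6\times10^{-4}$, some 800 times below the ALICE central value. A pre-equilibrium $\sel$ as large as 1 fm$^{-1}$ would raise it only to about 0.01.

For $\sel=0.023$ fm$^{-1}$, Eq.~\eqref{eq:LHC2} gives $3\times10^{-4}$. The standard constant-conductivity field yields $-0.004$ in the same window \cite{SPG}, which is more than ten times larger in magnitude. That field assumes a conductor already present before the collision, so it is not subject to our bound. The comparison suggests that this assumption is responsible for most of the standard LHC prediction.

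The ALICE result is $2.7$ standard deviations from zero and $2.4$ above the ceiling \eqref{eq:LHC} with $G=1$. It therefore does not yet establish a non-electromagnetic effect.

\section{Conclusions}

We have derived two upper bounds on the electromagnetic splitting of the $D$ meson directed flow. Both follow from Eq.~\eqref{eq:key}, which shows that an Ohmic plasma in Bjorken expansion cannot increase the normalized amplitude of any Fourier mode of the spectator field. A chiral conductivity can increase it by at most the factor $G$.

The first bound is independent of the electric conductivity and amounts to $|d\Delta v_1/dy|\lesssim0.06$ for the ALICE kinematics. The second lowers this to about $6\times10^{-4}$ for conductivities in the lattice range. Within our framework this answers the question left open in Ref.~\cite{OPG}: neither a quickly varying electric conductivity nor a chiral conductivity of plausible size can account for the ALICE central value.

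The derivation assumes an instantaneous Ohm's law, a transversely uniform medium in Bjorken flow, charm drag without diffusion, and hadronization by fragmentation. It does not cover radial flow, the finite size and tilt of the fireball, coalescence, or charge stopped near midrapidity, which is important for protons at RHIC \cite{Demircik}. For lattice conductivities these effects would have to supply almost three orders of magnitude to reach the ALICE central value. We therefore expect more precise LHC data to give a much smaller splitting. If a slope above 0.1 is confirmed, its origin must be sought in such effects or outside electromagnetism.

\end{document}
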